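\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\setlist[enumerate]{label=(\roman*),itemsep=0ex}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\tbc}{\hat\tau_M^{\rm bc}}
\newcommand{\tcf}{\tilde\tau_M^{\rm bc}}

\begin{document}

\title{\LARGE Nearest neighbor matching via convex order: a short route from density ratio to average treatment effect}
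\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nearest neighbor (NN) matching with a diverging number of matches estimates the density ratio consistently, and at the minimax rate over Lipschitz classes. As a result, the bias-corrected matching estimator of the average treatment effect is doubly robust and semiparametrically efficient. These theorems are due to \citet{LDH}, and much of their proof goes into the dependence among matches. This note shows that the dependence need not be analyzed. The number of times a point is matched is dominated in convex order by a binomial variable whose success probability is a function of a single uniform order statistic. The comparison takes a few lines to prove, and it leaves only elementary estimates for a deterministic set. The theorems follow in full, with several of their hypotheses removed.
\end{abstract}

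\section{Introduction}\label{sec:intro}

NN matching pairs each unit with the $M$ closest units of the other treatment group. The resulting estimator of the average treatment effect (ATE) weights every observation by the number of times it serves as a match, so its theory rests on the behavior of this count, $K_M(x)$. \citet{AI06,AI11} developed the theory for fixed $M$, where the estimator generally misses the efficiency bound of \citet{Hahn}.

\citet{LDH}, henceforth LDH, let $M$ diverge. Their main result is that the normalized count estimates the density ratio of the two groups: it is consistent, pointwise and in $L_p$ risk, and it attains the minimax rates for Lipschitz densities (their Theorems 4.1--4.4). From this they obtain double robustness and efficiency of bias-corrected matching (their Theorems 5.1 and 5.2).

The difficulty is that $K_M(x)$ is a sum of strongly dependent indicators. LDH express the $p$-th moment of the measure of the catchment area of $x$ through $p$ test points, and bound it by truncation and Chernoff estimates, separately for zero and nonzero density. The variance bound needs a further covariance calculation for two test points, and global consistency goes through Lusin's theorem and the Hardy--Littlewood maximal inequality. Later work has extended these results in several directions. \citet{CHL} allow estimated transformations of the covariates, \citet{Shi} give a nonasymptotic error bound, \citet{CH} compute the limiting second moment for fixed $M$, and \citet{VTY} prove an exponential tail bound for the catchment measure. \citet{Viel} obtains rates for matching on unbounded supports, and \citet{HM} exploit higher smoothness with a different density ratio estimator.

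This note gives a short, self-contained proof of the six theorems of LDH just mentioned. It has two steps.
\begin{enumerate}
\item[(1)] \emph{Remove the dependence.} Among sums of indicators with given probabilities, the expectation of a convex function is largest when the events are nested. Every risk in question is convex in $K_M(x)$, so the count may be replaced by its nested version. That version has the law
\[
\Bin\big(N_1,F_x(U)\big),\qquad U\sim{\rm Beta}(M,N_0+1-M),
\]
where $N_0,N_1$ are the sample sizes and $F_x$ is a deterministic distribution function.
\item[(2)] \emph{Compare one set with two balls.} The number $F_x(t)$ is the measure of a set lying between two nearly equal balls centered at $x$. This shows that $F_x(t)/t$ is close to the density ratio for small $t$.
\end{enumerate}
The same two steps give every moment, the bias, the variance and the global risks. The ATE results then need only the central limit theorem for i.i.d.\ variables.

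The ingredients have known sources. The extremal property of nested, or comonotone, sums is classical \citep{MN,Dhaene}; to our knowledge it has not been applied to matching counts before. The function $F_x$, the order statistic $U$ and the comparison with balls at Lebesgue points already occur in LDH and, for Voronoi cells, in the line of argument of \citet{DGLW}. One bound on $F_x$ is the cone lemma of \citet{Stone} in the form of \citet{DGKL}; its proof is included. The ATE argument uses the decomposition and Taylor expansion of \citet{AI11} and LDH, and the cross-fitting argument of \citet{DML}. We do not revisit the computational results of LDH, their application to Kullback--Leibler divergence, or the minimax lower bounds, which they deduce from known bounds for density estimation.

\paragraph*{Paper organization.} Section~\ref{sec:method} defines the estimator and its nested version. Section~\ref{sec:theory} states the two lemmas and the density ratio theorems, and Section~\ref{sec:ate} states the ATE theorems. Section~\ref{sec:disc} notes a consequence for fixed $M$. The density ratio results are proved in Section~\ref{sec:proofs} and the ATE results in the appendix. Results of LDH are numbered as in the December 2021 arXiv version.

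\paragraph*{Notation.} We write $|\cdot|$ for the Euclidean norm, $\lambda$ for Lebesgue measure, $B_{x,s}$ for the closed ball of center $x$ and radius $s$, and $v(s):=\lambda(B_{0,s})$. For a random variable, $\|\cdot\|_p$ is the $L_p$ norm, with $1\le p<\infty$. The value of the constant $C$ may change from line to line.

\section{Density ratio estimation I: setup}\label{sec:method}

Let $\nu_1\ll\nu_0$ be probability measures on $\R^d$ with Lebesgue densities $f_1$ and $f_0$, and put $r:=f_1/f_0$, with $0/0=0$. We observe independent i.i.d.\ samples $X_1,\dots,X_{N_0}$ from $\nu_0$ and $Z_1,\dots,Z_{N_1}$ from $\nu_1$. Throughout, $1\le M\le N_0$ and
\[
\kappa:=MN_1/N_0.
\]
Limits are taken as $N_0\to\infty$, with $M$ and $N_1$ depending on $N_0$.

\begin{definition}[Matching count and density ratio estimator]
The catchment area $A_M(x)$ is the set of $z\in\R^d$ for which fewer than $M$ of the $X_i$ satisfy $|X_i-z|<|x-z|$. Put
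\begin{equation}\label{eq:K}
K_M(x):=\sum_{j=1}^{N_1}\ind\{Z_j\in A_M(x)\},\qquad \hat r_M(x):=K_M(x)/\kappa.
\end{equation}
\end{definition}

Equivalently, $z\in A_M(x)$ when $x$ is no farther from $z$ than the $M$-th NN of $z$, so $\hat r_M$ is the estimator of LDH.

\begin{definition}[Nested count]
Let $U$ be the $M$-th smallest of $N_0$ independent uniform variables on $[0,1]$, independent of the data. Put
\[
w_x(z):=\nu_0(B_{z,|z-x|}),\qquad F_x(t):=\nu_1\{z:w_x(z)\le t\},\qquad K_M^*(x):=\sum_{j=1}^{N_1}\ind\{w_x(Z_j)\le U\}.
\]
\end{definition}

Given $U$, the variable $K_M^*(x)$ has the law $\Bin(N_1,F_x(U))$.

\section{Density ratio estimation II: theory}\label{sec:theory}

The first lemma holds for every $x$ and all sample sizes.

\begin{lemma}[Convex order]\label{lem:cx}
For every convex $\phi:\R\to\R$, we have $\E\phi(K_M(x))\le\E\phi(K_M^*(x))$. In particular, the two counts have the same mean.
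\end{lemma}

The second lemma is deterministic. It describes $F_x$ in terms of the local oscillation
\[
\Omega_x(s):=\int_{B_{x,s}}\big(|f_0(y)-f_0(x)|+|f_1(y)-f_1(x)|\big)\dd y.
\]

\begin{lemma}[The function $F_x$]\label{lem:F}
Let $0<t\le1$.
\begin{enumerate}
\item $\int F_x(t)\dd\nu_0(x)=t$.
\item If $r\le\bar r$ holds $\nu_0$-almost everywhere, then $F_x(t)\le c_d\bar r t$ for every $x$, where $c_d$ depends only on $d$.
\item Suppose $f_0(x)v(s)\ge2t$, and put $\eta:=\Omega_x(2s)$. Then $r(x)t-F_x(t)\le(1+r(x))\eta$. If $\eta<t$, then moreover $\{w_x\le t\}\subset B_{x,s}$ and
\[
|F_x(t)-r(x)t|\le(1+r(x))\eta.
\]
\end{enumerate}
\end{lemma}

\subsection{Consistency}

\begin{theorem}[Pointwise consistency]\label{thm:pw}
Assume $M/N_0\to0$. For $\nu_0$-almost all $x$:
\begin{enumerate}
\item $\E\hat r_M(x)\to r(x)$;
\item if also $M\to\infty$ and $\kappa\to\infty$, then $\E|\hat r_M(x)-r(x)|^p\to0$ for every $p\ge1$.
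\end{enumerate}
\end{theorem}

\begin{theorem}[$L_p$ risk consistency]\label{thm:Lp}
Assume $r\le\bar r<\infty$ holds $\nu_0$-almost everywhere, and let $p\ge1$. Then $\sup_x\|\hat r_M(x)\|_p\le C(1+\kappa^{-1})$, where $C$ depends only on $p,d,\bar r$. If $M/N_0\to0$, $M\to\infty$ and $\kappa\to\infty$, then
\[
\E\int|\hat r_M-r|^p\dd\nu_0\to0.
\]
\end{theorem}

\begin{remark}[Comparison to LDH]
These are Theorems 4.1 and 4.2 of LDH, with $M/N_0\to0$ in place of $M\log N_0/N_0\to0$. Their Assumption 4.1, which asks for a bounded regular support and two-sided density bounds, implies that $r$ is bounded. Their Lemma 4.1 and Corollary 4.1 on catchment areas also follow: take $N_1=N_0$ and apply Jensen's inequality to $(N_0/M)\nu_1(A_M(x))=\E[\hat r_M(x)\mid X_1,\dots,X_{N_0}]$.
\end{remark}

\subsection{Rates of convergence}

Below, $f_L,f_U,L,\delta,H$ are positive constants. For the pointwise rate, fix $x\in\R^d$.

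\begin{assumption}[Local assumption]\label{as:local}
We have $f_0(x)\ge f_L$ and $f_1(x)\le f_U$, and $|f_\omega(y)-f_\omega(x)|\le L|y-x|$ for $y\in B_{x,\delta}$ and $\omega\in\{0,1\}$.
\end{assumption}

\begin{theorem}[Pointwise rates]\label{thm:pwrate}
Assume $M/N_0\to0$. For all large $N_0$, uniformly over the pairs $(\nu_0,\nu_1)$ satisfying Assumption~\ref{as:local},
\[
|\E\hat r_M(x)-r(x)|\le C\Big(\frac M{N_0}\Big)^{1/d},\qquad
\Var\hat r_M(x)\le C'\Big(\frac1M+\frac1\kappa\Big).
\]
Here $C$ depends only on $f_L,f_U,L,d$, and $C'$ only on $f_L,f_U$. The mean squared error is therefore $O((M/N_0)^{2/d}+M^{-1}+\kappa^{-1})$. If $N:=N_0\wedge N_1\to\infty$ and $M\asymp N_0N^{-d/(2+d)}$, it is $O(N^{-2/(2+d)})$.
\end{theorem}

For the global rate, let $S_1$ be the support of $\nu_1$ and let $\mathcal H^{d-1}$ denote Hausdorff measure.

\begin{assumption}[Global assumption]\label{as:global}
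Both densities are at most $f_U$ on $\R^d$ and are $L$-Lipschitz on $S_1$. Moreover, $f_0\ge f_L$ on $S_1$ and $\mathcal H^{d-1}(\partial S_1)\le H$.
\end{assumption}

\begin{theorem}[Global rates under the $L_1$ risk]\label{thm:L1}
Under Assumption~\ref{as:global}, whenever $\kappa\ge1$,
\[
\E\int|\hat r_M-r|\dd\nu_0\le C\Big[\Big(\frac M{N_0}\Big)^{1/d}+M^{-1/2}+\kappa^{-1/2}\Big],
\]
where $C$ depends only on $f_L,f_U,L,H,d$. With $M$ chosen as in Theorem~\ref{thm:pwrate}, the risk is $O(N^{-1/(2+d)})$.
\end{theorem}

\begin{remark}[Comparison to LDH]
These are Theorems 4.3 and 4.4 of LDH, with the same choice of $M$ and without the logarithmic conditions. Assumption~\ref{as:local} is their Assumption 4.2. Assumption~\ref{as:global} follows from their Assumption 4.3, with the densities set to zero off their supports. LDH bound the volume of a tube of width $s$ around $\partial S_1$ by a multiple of $Hs$. For $d\ge2$, surface area alone does not give this uniformly, as one sees by removing a fine grid of much smaller balls from a cube. Our proof uses translations instead, and for these the surface area suffices.
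\end{remark}

\section{Returning to the matching estimator of the ATE}\label{sec:ate}

Let $(X_i,D_i,Y_i)$, $1\le i\le n$, be i.i.d.\ copies of $(X,D,Y)$, where $D\in\{0,1\}$ is the treatment and $Y=Y(D)$. The target is $\tau:=\E[Y(1)-Y(0)]$. Write $e(x):=\P(D=1\mid X=x)$, $\mu_\omega(x):=\E[Y\mid X=x,D=\omega]$ and $\varepsilon:=Y-\mu_D(X)$.

\begin{assumption}\label{as:ate}
The vector $X$ has a Lebesgue density, $D$ is independent of $(Y(0),Y(1))$ given $X$, and $e_0\le e(X)\le1-e_0$ for a constant $e_0>0$. Also, $\E[\varepsilon^2\mid X,D]$ is bounded and $\E\mu_\omega(X)^2<\infty$ for $\omega\in\{0,1\}$.
\end{assumption}

Let $K_M(i)$ be the count \eqref{eq:K} at $x=X_i$, where the first sample is the treatment group of unit $i$ and the second is the other group. It is understood that $M$ does not exceed the size of either group. Define the matching weights and the inverse propensity weights
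\[
W_i:=1+\frac{K_M(i)}M,\qquad W_i^\circ:=\frac{D_i}{e(X_i)}+\frac{1-D_i}{1-e(X_i)}.
\]
For functions $g=(g_0,g_1)$ and weights $b=(b_i)$, put
\[
\psi_i(g,b):=g_1(X_i)-g_0(X_i)+(2D_i-1)\,b_i\{Y_i-g_{D_i}(X_i)\},
\]
and let $\Pn$ denote the average over $i$. Given a regression estimate $\hat\mu=(\hat\mu_0,\hat\mu_1)$, the bias-corrected estimator of \citet{AI11}, in the form used by LDH, and its variance estimator are
\[
\tbc:=\Pn\psi(\hat\mu,W),\qquad\hat\sigma^2:=\Pn\{\psi(\hat\mu,W)-\tbc\}^2.
\]
For the cross-fitted version $\tcf$, split the units at random into a fixed number (at least two) of equal folds. Use the same formula, but in the $i$-th term compute both $\hat\mu$ and $K_M(i)$ from the units outside the fold of $i$. The norm $\|\cdot\|_\infty$ is the supremum over the support $S$ of $X$, maximized over $\omega$ and over the folds. The efficiency bound of \citet{Hahn} is $\sigma^2:=\Var\psi_1(\mu,W^\circ)$.

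\begin{theorem}[Double robustness and efficiency of $\tcf$]\label{thm:dr}
Let Assumption~\ref{as:ate} hold.
\begin{enumerate}
\item Both $\tbc$ and $\tcf$ converge to $\tau$ in probability under either of these conditions:
\begin{enumerate}[label=(\alph*)]
\item $M\to\infty$, $M/n\to0$, and $\|\hat\mu-\bar\mu\|_\infty=o_\P(1)$ for some fixed $\bar\mu$ with $\E\bar\mu_\omega(X)^2<\infty$;
\item $\|\hat\mu-\mu\|_\infty=o_\P(1)$.
\end{enumerate}
\item Suppose the laws of $X\mid D=0$ and $X\mid D=1$, in one of the two orders, satisfy Assumption~\ref{as:global}. If $\|\hat\mu-\mu\|_\infty=o_\P(n^{-d/(4+2d)})$ and $M\asymp n^{2/(2+d)}$, then $\sqrt n(\tcf-\tau)\to N(0,\sigma^2)$ in distribution.
\item If $M\to\infty$, $M/n\to0$ and $\|\hat\mu-\mu\|_\infty=o_\P(1)$, then $\hat\sigma^2\to\sigma^2$ in probability.
\end{enumerate}
\end{theorem}

\begin{theorem}[Efficiency of $\tbc$]\label{thm:eff}
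Let Assumption~\ref{as:ate} hold. Suppose $S$ is bounded and, for some $c>0$, $\P(X\in B_{z,s})\ge cs^d$ for all $z\in S$ and $0<s\le{\rm diam}(S)$. Put $k:=\lfloor d/2\rfloor+1$. Suppose $\hat\mu_\omega-\mu_\omega$ is $k$ times differentiable and, for $1\le\ell\le k$, its partial derivatives of order $\ell$ are $O_\P(n^{-\gamma_\ell})$ uniformly on the convex hull of $S$, where $\gamma_k=0$. If $M\to\infty$ and
\begin{equation}\label{eq:M}
n^{1/2-\gamma_\ell}(M/n)^{\ell/d}\to0\qquad(1\le\ell\le k),
\end{equation}
then $\sqrt n(\tbc-\tau)\to N(0,\sigma^2)$ in distribution.
\end{theorem}

\begin{remark}[Comparison to LDH]
These statements contain Theorems 5.1 and 5.2 of LDH. Their Assumption 4.1, in either order, gives the condition on $S$, and their requirement $M\lesssim n^\gamma$ makes each sequence in \eqref{eq:M} polynomially small. We need neither moments of order above two nor lower bounds on the conditional variances. Part (i) of Theorem~\ref{thm:dr} places no condition on the covariate density beyond its existence.
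\end{remark}

\section{Discussion}\label{sec:disc}

Lemma~\ref{lem:cx} is informative for fixed $M$ as well. For continuous densities with a common compact support, \citet[Theorem 4.1]{CH} show that $N_0^2\E\nu_1(A_M(x))^2\to\alpha(M,d)r(x)^2$ for $\nu_0$-almost all $x$, with a distribution-free constant $\alpha(M,d)$. Taking $N_1=2$ and $\phi(u)=u(u-1)$ in Lemma~\ref{lem:cx} gives $\E\nu_1(A_M(x))^2\le\E F_x(U)^2$. By \eqref{eq:xi} and \eqref{eq:Glimit} below, $N_0^2\E F_x(U)^2\to M(M+1)r(x)^2$. Together with Jensen's inequality and Theorem~\ref{thm:pw}(i), this yields
\[
M^2\le\alpha(M,d)\le M^2+M\qquad\text{for all }M\text{ and }d.
\]
Inserted into their variance formula (Theorem 3.2 there), these bounds show that the fixed-$M$ asymptotic variance tends to $\sigma^2$ as $M\to\infty$. This is the first of the two conjectures in their Remark 3.1.

The comparison is one-sided and concerns one point $x$ at a time. It does not give exact constants such as $\alpha(M,d)$, nor the joint law of the counts at different points.

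\section{Proofs of the main results}\label{sec:proofs}

\paragraph*{Additional notation.} Put $\xi:=N_0U/M$ and $G_x:=N_0F_x(U)/M$. As $U\sim{\rm Beta}(M,N_0+1-M)$,
\begin{equation}\label{eq:xi}
\E\xi^j=\prod_{i=0}^{j-1}\frac{N_0(M+i)}{M(N_0+1+i)}\le j!,\qquad\E\xi=\frac{N_0}{N_0+1},\qquad\Var\xi\le\frac1M.
\end{equation}
Thus $\|\xi-1\|_2^2\le2/M$. Since all moments of $\xi$ are bounded, $\xi\to1$ in every $L_p$ when $M\to\infty$.

\subsection{Proof of Lemma~\ref{lem:cx}}

Condition on the $Z_j$, and label them so that $w_x(Z_1)\le\dots\le w_x(Z_{N_1})$. The indicators $I_j:=\ind\{Z_j\in A_M(x)\}$ and $I_j^*:=\ind\{w_x(Z_j)\le U\}$ have the same conditional mean, namely $\P\{\Bin(N_0,w_x(Z_j))<M\}$. The increments $\Delta_j:=\phi(j)-\phi(j-1)$ are nondecreasing, so the first $K_M(x)$ of them have the smallest sum among all choices of $K_M(x)$ increments. Hence
\[
\phi(K_M(x))-\phi(0)\le\sum_jI_j\Delta_j,\qquad\text{whereas}\qquad\phi(K_M^*(x))-\phi(0)=\sum_jI_j^*\Delta_j,
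\]
the equality holding because $I_1^*\ge I_2^*\ge\cdots$. The two sums have the same expectation. For the last claim take $\phi(u)=\pm u$. \qed

\medskip
We record the form in which the lemma is used. Given $U$, the count $K_M^*(x)$ is binomial with mean $\kappa G_x$. Therefore
\begin{equation}\label{eq:var}
\E\hat r_M(x)=\E G_x,\qquad\Var\hat r_M(x)\le\Var G_x+\kappa^{-1}\E G_x.
\end{equation}
By Bernstein's inequality, a binomial variable with mean $m$ is within $C_p(1+\sqrt m)$ of $m$ in $L_p$. Taking $\phi(u)=|u/\kappa-c|^p$ and using $\sqrt{G_x}\le1+G_x$, we get, for any constant $c$,
\begin{equation}\label{eq:master}
\|\hat r_M(x)-c\|_p\le\|G_x-c\|_p+C_p\big\{\kappa^{-1}+\kappa^{-1/2}(1+\|G_x\|_p)\big\}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:F}}

(i) For fixed $z$ and $X\sim\nu_0$, the distance $|z-X|$ has a continuous distribution, so $w_X(z)$ is uniform on $[0,1]$. Integrate $\P\{w_X(z)\le t\}=t$ with respect to $\nu_1$.

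(ii) Cover $\R^d$ by $c_d$ cones with apex $x$, such that any two directions in one cone form an angle of at most $\pi/3$. If $y,z$ lie in one cone $\Gamma$ and $|y-x|\le|z-x|$, then $|y-z|\le|z-x|$. Hence $w_x(z)\ge\nu_0(\Gamma\cap B_{x,|z-x|})$ on $\Gamma$. By the probability integral transform, the points of $\Gamma$ where this lower bound is at most $t$ have $\nu_0$-measure at most $t$. Sum over the cones and use $\nu_1\le\bar r\nu_0$.

(iii) If $\eta\ge t$, the first claim is trivial, so let $\eta<t$. For $|z-x|\le s$ we have $B_{z,|z-x|}\subset B_{x,2s}$, and thus
\[
|w_x(z)-f_0(x)v(|z-x|)|\le\eta.
\]
Let $B_\pm$ be the closed balls centered at $x$ with volumes $(t\pm\eta)/f_0(x)$; their radii are less than $s$. Then $w_x\le t$ on $B_-$ and $w_x>t$ on $B_{x,s}\setminus B_+$. As $z$ moves away from $x$ along a ray, the balls $B_{z,|z-x|}$ increase, so $w_x$ is nondecreasing along the ray. It follows that
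\[
B_-\subset\{w_x\le t\}\subset B_+.
\]
Finally, $\nu_1(B_\pm)$ is within $\eta$ of $f_1(x)\lambda(B_\pm)=r(x)(t\pm\eta)$. \qed

\subsection{Proofs of Theorems~\ref{thm:pw} and~\ref{thm:Lp}}

By the Lebesgue differentiation theorem, $\nu_0$-almost every $x$ satisfies $f_0(x)>0$ and $\Omega_x(s)=o(s^d)$ as $s\downarrow0$. For such $x$, Lemma~\ref{lem:F}(iii) with $f_0(x)v(s)=2t$ shows that $F_x(t)/t\to r(x)$ as $t\downarrow0$. Since $F_x\le1$, this ratio is also bounded on $(0,1]$. As $\E U\le M/N_0\to0$, bounded convergence gives
\begin{equation}\label{eq:Glimit}
\|G_x-r(x)\xi\|_p\le\|F_x(U)/U-r(x)\|_{2p}\,\|\xi\|_{2p}\to0.
\end{equation}
Theorem~\ref{thm:pw}(i) follows from \eqref{eq:var} and $\E\xi\to1$. If $M\to\infty$, then $G_x\to r(x)$ in $L_p$, and part (ii) follows from \eqref{eq:master} with $c=r(x)$.

If $r\le\bar r$, Lemma~\ref{lem:F}(ii) gives $G_x\le c_d\bar r\xi$ for every $x$. Then \eqref{eq:master} with $c=0$ is the moment bound in Theorem~\ref{thm:Lp}. That bound lets us integrate Theorem~\ref{thm:pw}(ii) by dominated convergence. \qed

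\subsection{Proof of Theorem~\ref{thm:pwrate}}

Drop $x$ from the notation for $F,G,w,r$, and note that $r\le f_U/f_L$. Define $s(t)$ by $f_Lv(s(t))=2t$, so that $s(t)$ is a constant multiple of $t^{1/d}$. If $2s(t)\le\delta$, Assumption~\ref{as:local} gives $\Omega_x(2s(t))\le2^{d+3}Ls(t)t/f_L$. Choose $t_0\in(0,1)$, depending only on $f_L,f_U,L,d,\delta$, so small that $s_0:=s(t_0)$ satisfies $2s_0\le\delta$, $2^{d+3}Ls_0<f_L$ and $2Ls_0\le f_U$. By Lemma~\ref{lem:F}(iii),
\begin{equation}\label{eq:local}
|F(t)-rt|\le Ct^{1+1/d}\quad(t\le t_0),\qquad\{w\le t_0\}\subset B_{x,s_0},
\end{equation}
with $C$ depending only on $f_L,f_U,L,d$. For large $N_0$ we have $M\le N_0t_0/2$, and Hoeffding's inequality gives
\[
\P(U>t_0)=\P\{\Bin(N_0,t_0)<M\}\le e^{-N_0t_0^2/2}\le N_0^{-3}.
\]

{\bf Bias.} By \eqref{eq:local}, $|G-r\xi|\le C(M/N_0)^{1/d}\xi^{1+1/d}+(1+r)N_0\ind\{U>t_0\}$. Take expectations, and use \eqref{eq:xi}, \eqref{eq:var} and $1/N_0\le(M/N_0)^{1/d}$.

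{\bf Variance.} We first show that $F$ is Lipschitz on $[0,t_0]$. On $B_{x,2s_0}$ we have $f_0\ge f_L/2$ and $f_1\le2f_U$. If $z,z'\in B_{x,s_0}$ lie on one ray from $x$ and $z'$ is the farther point, then $B_{z,|z-x|}\subset B_{z',|z'-x|}\subset B_{x,2s_0}$, so
\[
w(z')-w(z)\ge\tfrac12f_L\{v(|z'-x|)-v(|z-x|)\}.
\]
Let $t<t'\le t_0$. On the part of any ray where $t<w\le t'$, the quantity $v(|z-x|)$ therefore varies by at most $2(t'-t)/f_L$. In polar coordinates, $\lambda$ is the product of Lebesgue measure in the variable $v(|z-x|)$ and the uniform law of the direction. Hence $\lambda\{t<w\le t'\}\le2(t'-t)/f_L$, and
\[
F(t')-F(t)\le\Lambda(t'-t),\qquad\Lambda:=4f_U/f_L.
\]
Since $\E U\le t_0$, it follows that
\[
\Var G\le\Big(\frac{N_0}M\Big)^2\E\{F(U)-F(\E U)\}^2\le\Lambda^2\Var\xi+N_0^2\,\P(U>t_0)\le\frac{\Lambda^2+1}M.
\]
The bias bound gives $\E G\le2f_U/f_L$ for large $N_0$, so \eqref{eq:var} proves the variance bound. For the stated choice of $M$, each of $(M/N_0)^{2/d}$, $M^{-1}$ and $\kappa^{-1}$ is $O(N^{-2/(2+d)})$. \qed

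\subsection{Proof of Theorem~\ref{thm:L1}}

For $u\in\R^d$, we have $\lambda\{x\in S_1:x+u\notin S_1\}\le H|u|$. Indeed, on a line parallel to $u$, this set has length at most $|u|$ times the number of points of $\partial S_1$ on the line. The integral of that number over all such lines is at most $\mathcal H^{d-1}(\partial S_1)$; this is the standard projection inequality for Hausdorff measure \citep[2.10.11]{Federer}. As $\lambda(S_1)\le1/f_L$, we obtain
\[
\int_{S_1}|f_\omega(x+u)-f_\omega(x)|\dd x\le(L/f_L+f_UH)|u|,\qquad\omega\in\{0,1\}.
\]
Integrating over $|u|\le s$ gives $\int_{S_1}\Omega_x(s)\dd x\le Cs^{d+1}$.

By Lemma~\ref{lem:F}(i), the function $x\mapsto r(x)t-F_x(t)$ has $\nu_0$-integral zero, so its $L_1$ norm is twice that of its positive part. The positive part vanishes almost everywhere off $S_1$. On $S_1$, apply the first claim of Lemma~\ref{lem:F}(iii) with $f_Lv(s)=2t$, and use $(1+r)f_0\le2f_U$. For all $t\in(0,1]$, this gives
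\[
\int|F_x(t)-r(x)t|\dd\nu_0(x)\le4f_U\int_{S_1}\Omega_x(2s)\dd x\le Ct^{1+1/d}.
\]
Taking $t=U$ and using \eqref{eq:xi},
\[
\int\E|G_x-r(x)|\dd\nu_0(x)\le C(M/N_0)^{1/d}\,\E\xi^{1+1/d}+\E|\xi-1|\le C(M/N_0)^{1/d}+(2/M)^{1/2}.
\]
Also $\int\E G_x\dd\nu_0(x)=\E\xi\le1$. It remains to integrate \eqref{eq:master} with $p=1$ and $c=r(x)$. \qed

\appendix
\section{Proofs of the results in Section~\ref{sec:ate}}

\subsection{The matching weights}

\begin{lemma}\label{lem:W}
Under Assumption~\ref{as:ate}, with or without cross-fitting:
\begin{enumerate}
\item $\Pn W^2=O_\P(1)$;
\item $\Pn(W-W^\circ)^2=o_\P(1)$ if $M\to\infty$ and $M/n\to0$;
\item $\Pn|W-W^\circ|=O_\P(n^{-1/(2+d)})$ under the hypotheses of Theorem~\ref{thm:dr}(ii).
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the treatments and the folds. Fix $i$ with $D_i=\omega$, let $\nu_0$ and $\nu_1$ be the laws of $X$ given $D=\omega$ and $D=1-\omega$, and put $\theta:=\P(D=1-\omega)/\P(D=\omega)$. The inequality defining $A_M$ is strict, so deleting unit $i$ from its group does not change $K_M(i)$. In both versions, therefore,
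\[
W_i=1+\frac{N_1}{N_0}\hat r_M(X_i),\qquad W_i^\circ=1+\theta r(X_i),
\]
where $\hat r_M$ is built from samples independent of $X_i\sim\nu_0$, and the second identity is Bayes' rule. (If the deletion leaves $N_0<M$, then $W_i=n/M$ with $M$ the group size, and (i) is immediate for that group.) By overlap, $r$ is bounded.

As $i$ varies, $(N_0,N_1)$ takes boundedly many values. With probability tending to one all of these sizes are of order $n$, so that $\kappa\asymp M$; also $N_1/N_0=\theta+O_\P(n^{-1/2})$. Parts (i) and (ii) now follow from Theorem~\ref{thm:Lp} with $p=2$ and the conditional Markov inequality. Part (iii) follows in the same way from Theorem~\ref{thm:L1}. That theorem applies for both values of $\omega$: by overlap the two laws have the same support and comparable densities, so Assumption~\ref{as:global} in one order implies it in the other, with different constants.
\end{proof}

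\subsection{Proofs of Theorems~\ref{thm:dr} and~\ref{thm:eff}}

Let $\hat\tau$ be either estimator, and put $h:=\hat\mu-\mu$. Then
\begin{equation}\label{eq:dec}
\hat\tau=\Pn\psi(\mu,W^\circ)+T+B,
\end{equation}
where
\[
T:=\Pn\{(2D-1)(W-W^\circ)\varepsilon\},\qquad B:=\Pn\{h_1(X)-h_0(X)-(2D-1)Wh_D(X)\}.
\]
The first term in \eqref{eq:dec} is an i.i.d.\ average with mean $\tau$ and variance $\sigma^2/n$. Given the covariates, treatments and folds, the weights are fixed and the $\varepsilon_i$ are independent and centered. So the conditional second moment of $T$ is at most $Cn^{-1}\Pn(W-W^\circ)^2$. By Lemma~\ref{lem:W}, $T=O_\P(n^{-1/2})$ always, and $T=o_\P(n^{-1/2})$ when $M\to\infty$ and $M/n\to0$. Both central limit theorems thus reduce to showing $B=o_\P(n^{-1/2})$.

\begin{proof}[Proof of Theorem~\ref{thm:dr}(i) and (iii)]
Under (b), $|B|\le\|h\|_\infty\Pn(2+W)=o_\P(1)$, and \eqref{eq:dec} gives consistency. For the other claims, note that for any $g$,
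\begin{equation}\label{eq:psi}
|\psi_i(\hat\mu,W)-\psi_i(g,W^\circ)|\le(2+W_i)\|\hat\mu-g\|_\infty+|W_i-W_i^\circ|\,|Y_i-g_{D_i}(X_i)|.
\end{equation}
Under (a), take $g=\bar\mu$. The average of the right side is $o_\P(1)$ by Lemma~\ref{lem:W} and the Cauchy--Schwarz inequality. Since $\E\psi_1(\bar\mu,W^\circ)=\tau$, the law of large numbers gives consistency.

For (iii), take $g=\mu$. The empirical mean square of the right side of \eqref{eq:psi} is $o_\P(1)$, because the conditional mean of $\Pn\{(W-W^\circ)^2\varepsilon^2\}$ is at most $C\Pn(W-W^\circ)^2$. Hence $\hat\sigma$ differs by $o_\P(1)$ from the empirical standard deviation of the $\psi_i(\mu,W^\circ)$, which converges to $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dr}(ii)]
Replacing $W$ by $W^\circ$ changes $B$ by at most
\[
\|h\|_\infty\Pn|W-W^\circ|=o_\P(n^{-d/(4+2d)})\,O_\P(n^{-1/(2+d)})=o_\P(n^{-1/2}).
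\]
After this replacement, and given the data outside a fold, the summands in that fold are i.i.d., centered and bounded by a constant times the supremum of that fold's $|h|$. Each fold therefore contributes $O_\P(n^{-1/2}\|h\|_\infty)=o_\P(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
The case $\ell=k$ of \eqref{eq:M} gives $M/n\to0$. Let $J_i$ be the set of the $M$ matches of unit $i$ in the other group, and let $R_i$ be the distance to the farthest of them. Almost surely $K_M(j)$ is the number of $i$ with $j\in J_i$, so exchanging sums gives
\[
B=\frac1n\sum_{i=1}^n\frac{2D_i-1}M\sum_{j\in J_i}\{h_{1-D_i}(X_j)-h_{1-D_i}(X_i)\}.
\]
Taylor's formula then yields $|B|\le\sum_{\ell=1}^kO_\P(n^{-\gamma_\ell})\,\Pn R^\ell$.

Let $\nu$ be the law of $X$ in the group opposite to $i$, and let $N_0$ be the size of that group. By overlap, $\nu(B_{X_i,R_i})\ge e_0cR_i^d$. Given $X_i$ and the treatments, the left side has the law of $U$. Hence \eqref{eq:xi} bounds the conditional mean of $R_i^\ell$ by $C(M/N_0)^{\ell/d}$. So $\Pn R^\ell=O_\P((M/n)^{\ell/d})$, and \eqref{eq:M} gives $B=o_\P(n^{-1/2})$.
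\end{proof}

\end{document}
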